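# Self-linked space curves, rank two bundles on $\mathbf P^4$, and limits of complete intersections

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $k$ be an algebraically closed field of characteristic zero, $R=k[x_0,\dots,x_3]$ and $\mathbf P=\mathbf P^3_k$. Rank two bundles on $\mathbf P$ can be studied through the liaison of curves, because of the following two facts. Here $M_C=H^1_*\mathcal J_C$ is the Rao module of a curve $C$.

**Proposition 0.1** (Serre, cf. [H]). *A curve $C$ is the zero scheme of a section of a rank two bundle $E$ if and only if it is subcanonical, that is, $\omega_C\simeq\mathcal O_C(e)$ for some $e$. Then $H^1_*E\simeq M_C(e+4)$.*

**Proposition 0.2** (Martin-Deschamps [MD]). *If moreover $H^0E(-1)=0$, then $C$ is minimal in its biliaison class.*

In dimension four, Serre's correspondence leads to subcanonical surfaces, which are as hard to find as the bundles themselves. The classical example is the Horrocks–Mumford bundle [HM].

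**Question I.** *Is there a class of space curves which does for rank two bundles on $\mathbf P^4$ what subcanonical curves do on $\mathbf P^3$?*

A second four-dimensional problem concerns subcanonical curves in families.

**Question II** (Peskine, cf. [EH]). *If a smooth space curve is a specialization of complete intersections, is it a complete intersection?*

Mohan Kumar [K1] showed that the answer is negative in positive characteristic. To my knowledge the question is open in characteristic zero.

A single class of curves governs both questions.

**Definition 0.3.** *A curve $C$ is **self-linked of type $(a,b)$** if it is linked to itself by a complete intersection $D$ of surfaces of degrees $a\le b$. It **has weight $\epsilon$** if, in addition, it is smooth and*
$$\omega_C^{\otimes 3}\simeq\mathcal O_C(2a+2b-12-\epsilon).$$

We regard $D$ as part of the data. The answer to Question I is yes (Theorem 4.1):

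– A curve of weight 1 determines a rank two bundle $E$ on $\mathbf P^4$, with $c_1=a+b-1$, $c_2=ab$ and $H^2_*E\simeq M_C(a+b)$. This bundle splits exactly when $C$ is arithmetically Cohen–Macaulay (ACM).

– Up to twist, **every** indecomposable rank two bundle on $\mathbf P^4$, stable or not, arises in this way.

Weight 0 leads to the following question.

**Question III.** *Is every curve of weight 0 ACM?*

We prove that Questions II and III are equivalent (Theorem 4.4). Peskine's problem thus becomes a statement about a single smooth curve, with no family in it. For two equations of equal degree, it asks whether there is any curve of weight 0 with $a=b$. I do not decide Question II.

The closest earlier result is Mohan Kumar's correspondence [K1], [K2]. It encodes the same four-dimensional objects by bundles of arbitrary rank on $\mathbf P^3$ with a nilpotent endomorphism and further data. Self-linked curves were studied in [R2] and [CC]. Beorchia–Ellia [BE] and Franco–Kleiman–Lascu [FKL] proved, by splitting the normal bundle, that the subcanonical ones are complete intersections. Our results describe what happens when the hypothesis bears on $\omega_C^{\otimes3}$ instead of $\omega_C$. The doubling construction we use is Ferrand's [F]. The model for the passage from bundles to curves is Barth's work [B], which relates jumping loci of the Horrocks–Mumford bundle to Kummer quartics.

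Section 1 shows that the condition on $\omega_C^{\otimes3}$ forces the normal bundle to split. This gives a pencil of double structures on $C$, which Section 2 turns into a bundle on a $\mathbf P^1$-bundle over $\mathbf P$. Section 3 proves the converse: after a general modification at infinity, the jumping fibres of a bundle are parametrized by a smooth self-linked curve. Section 4 contains the two theorems.

**Notations.** We write $H^i_*\mathcal F=\bigoplus_nH^i\mathcal F(n)$, and $N^\vee=\mathcal J_C/\mathcal J_C^2$. We use the following standard results.

*Liaison* ([PS], [R1]). If $C$ and $C'$ are linked by $D$ of type $(a,b)$, then $\mathcal J_{C'}/\mathcal J_D\simeq\omega_C(4-a-b)$, and $H^1\mathcal J_C(n)$ is dual to $H^1\mathcal J_{C'}(a+b-4-n)$.

*Serre's construction* (cf. [H]). Let $Z$ be a local complete intersection of codimension two in a regular scheme. Let $\Lambda$ be invertible, with $\Lambda|_Z\simeq\det N_Z$ and $H^2\Lambda^{-1}=0$. Then there is an extension $0\to\mathcal O\to\mathcal E\to\mathcal J_Z\otimes\Lambda\to0$ with $\mathcal E$ locally free. If $H^1\Lambda^{-1}=0$ and $H^0\mathcal O_Z=k$, then $\mathcal E$ is unique up to isomorphism.

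*Horrocks' criterion* [Ho]. A bundle on projective space, or on the punctured spectrum of a regular local ring, splits into line bundles if and only if it has no intermediate cohomology. For rank two on $\mathbf P$, this amounts to $H^1_*=0$.

## 1. The normal bundle of a self-linked curve

Let $C$ be smooth and self-linked by $D$, of type $(a,b)$. It is connected, since $D$ is. Put
$$L=\mathcal J_C/\mathcal J_D\simeq\omega_C(4-a-b).$$
The projection $\mathcal J_C\to L$ factors through $N^\vee$, and gives an exact sequence
$$0\to K\to N^\vee\xrightarrow{\ \varphi\ }L\to0.\tag{1}$$

**Lemma 1.1.** *1) $C$ has weight $\epsilon$ if and only if $K\simeq L(\epsilon)$.*

*2) The map $H^0_*\mathcal J_C\to H^0_*L$ is surjective, and the map $H^1_*\mathcal J_C\to H^1_*L$ is injective.*

**Proof.** We have $\det N^\vee=\omega_C^{-1}(-4)=L^{-1}(-a-b)$, so $K=L^{-2}(-a-b)$. Thus $K\simeq L(\epsilon)$ means $L^3\simeq\mathcal O_C(-a-b-\epsilon)$, which is the condition of 0.3. Assertion 2) follows from $H^1_*\mathcal J_D=0$. ∎

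**Proposition 1.2.** *If $C$ has weight $\epsilon$, the sequence (1) splits. In particular $N^\vee\simeq L\oplus L(\epsilon)$.*

**Proof.** Put $n=a+b-4-\epsilon$. Twisted by $n$, the sequence reads
$$0\to\omega_C\to N^\vee(n)\to\omega_C(-\epsilon)\to0.$$
By Serre duality, its class in $H^1\mathcal O_C(\epsilon)$ is the connecting map $H^0\omega_C(-\epsilon)\to H^1\omega_C$. This map is zero, since by 1.1 every section of $\omega_C(-\epsilon)=L(n)$ comes from $H^0\mathcal J_C(n)$. ∎

We shall need a particular splitting. A homomorphism $\psi:N^\vee\to\omega_C(-n)$ induces a linear form
$$c(\psi):H^1\mathcal J_C(n)\to H^1N^\vee(n)\to H^1\omega_C=k,$$
which depends linearly on $\psi$.

**Proposition 1.3.** *Suppose that $C$ has weight $\epsilon$. Then $c(\varphi)=0$, and there is a $\psi:N^\vee\to L(\epsilon)$ such that $(\varphi,\psi)$ is an isomorphism and $c(\psi)=0$. Any other such map is $\gamma\psi+v\varphi$, with $\gamma\in k^*$ and $v\in R_\epsilon$.*

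**Proof.** The source of $c(\varphi)$ is $H^1\mathcal J_C(a+b-4)$, which is dual to $H^1\mathcal J_C=0$.

By 1.2 there is a $\psi_0$ such that $(\varphi,\psi_0)$ is an isomorphism. The other maps with this property are the $\gamma\psi_0+v\varphi$, with $\gamma\in k^*$ and $v\in H^0\mathcal O_C(\epsilon)$. For $n=a+b-4-\epsilon$, the form $c(v\varphi)$ is the composite
$$H^1\mathcal J_C(n)\xrightarrow{\ \varphi\ }H^1\omega_C(-\epsilon)\xrightarrow{\ v\ }H^1\omega_C.$$
The first arrow is injective by 1.1. By Serre duality, the second runs through all linear forms as $v$ varies. So $v\mapsto c(v\varphi)$ is onto, and we can choose $v$ with $c(\psi_0+v\varphi)=0$.

The kernel of $v\mapsto c(v\varphi)$ has codimension $h^1\mathcal J_C(n)=h^1\mathcal J_C(\epsilon)$. It contains the image of $R_\epsilon$, because $c(\varphi)=0$. That image has the same codimension, so the two are equal. ∎

**Examples 1.4.** A smooth complete intersection of type $(p,q)$, with $p\le q$, is self-linked of type $(p,2q)$ and has weight $q-p$. The twisted cubic is self-linked of type $(2,3)$ and has weight 0.

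## 2. The bundle attached to a curve

Fix $\epsilon\ge0$. Let $\pi:W\to\mathbf P$ be the $\mathbf P^1$-bundle of invertible quotients of $\mathcal O\oplus\mathcal O(\epsilon)$. Denote by $h$ the pull-back of the plane class, and by
$$(t,u):\mathcal O\oplus\mathcal O(\epsilon h)\to\mathcal O(\xi)$$
the tautological quotient. Then $\omega_\pi=\mathcal O(\epsilon h-2\xi)$. The divisor $W_\infty=\{u=0\}$, of class $\xi-\epsilon h$, is a section of $\pi$ on which $\mathcal O(\xi)$ is trivial. Put $U=W\setminus W_\infty$.

If $\epsilon=0$, then $W=\mathbf P\times\mathbf P^1$ and $U=\mathbf P\times\mathbf A^1$. If $\epsilon=1$, then $W$ is the blow-up of $\mathbf P^4$ at a point $o$, with exceptional divisor $W_\infty$, and $U=\mathbf P^4\setminus\{o\}$.

Let $C$ have weight $\epsilon$ and type $(a,b)$. Put $\Sigma=\pi^{-1}C$ and $\Lambda=\mathcal O((a+b)h-\xi)$. An isomorphism $(\varphi,\psi):N^\vee\to L\oplus L(\epsilon)$ defines a double structure $Z_\psi$ on $\Sigma$ by
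$$0\to\mathcal J_{Z_\psi}\to\mathcal J_\Sigma\xrightarrow{\ t\varphi+u\psi\ }(\pi^*L)(\xi)\to0.\tag{2}$$
Locally $\mathcal J_\Sigma=(x,y)$ and $\mathcal J_{Z_\psi}=(x,y^2)$, so $Z_\psi$ is a local complete intersection. Moreover $Z_\psi\cap W_\infty=D$.

**Definition 2.1.** *A rank two bundle $\mathcal E$ on $W$ is **attached to $C$** if, for some such $\psi$, there is an exact sequence*
$$0\to\mathcal O_W\to\mathcal E\to\mathcal J_{Z_\psi}\otimes\Lambda\to0.\tag{3}$$

**Proposition 2.2.** *There is a bundle attached to $C$. If $H^0\mathcal J_C(\epsilon)=0$, it is unique up to an automorphism of $W$ over $\mathbf P$ preserving $W_\infty$.*

**Proof.** Write $Z=Z_\psi$ and $A=\omega_W\otimes\Lambda=\omega_\pi((a+b-4)h-\xi)$. We claim that $\omega_Z\simeq A|_Z$ if and only if $c(\psi)=0$.

Since $(\pi^*L)(\xi)\otimes A=\omega_\Sigma$, we have an exact sequence
$$0\to\omega_\Sigma\to A|_Z\to A|_\Sigma\to0.$$
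Applying $\mathcal Ext^2(\,\cdot\,,\omega_W)$ gives a surjection $\omega_Z\otimes A^{-1}\to\mathcal O_\Sigma$. Its source is invertible on $Z$, so it is trivial exactly when the section $1$ lifts. By Serre duality, this happens exactly when the connecting map $H^1(A|_\Sigma)\to H^2\omega_\Sigma$ vanishes.

The connecting map factors as
$$H^1(A|_\Sigma)\to H^2(\mathcal J_\Sigma\otimes A)\to H^2\omega_\Sigma.$$
By relative duality, $\pi_*A=0$ and $R^1\pi_*A=\mathcal O(a+b-4)\oplus\mathcal O(a+b-4-\epsilon)$, the two projections being induced by $t$ and $u$. Hence $H^2A=0$, and the first arrow is onto. Since $\mathcal J_\Sigma=\pi^*\mathcal J_C$, the second arrow is
$$(c(\varphi),c(\psi)):\ H^1\mathcal J_C(a+b-4)\oplus H^1\mathcal J_C(a+b-4-\epsilon)\to H^1\omega_C.$$
As $c(\varphi)=0$, the claim follows.

We have $R\pi_*\Lambda^{-1}=\mathcal O(-a-b)\oplus\mathcal O(\epsilon-a-b)$, so $H^1\Lambda^{-1}=H^2\Lambda^{-1}=0$. Taking $\psi$ as in 1.3, Serre's construction gives $\mathcal E$.

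For uniqueness, replacing $\psi$ by $\gamma\psi+v\varphi$ with $v\in R_\epsilon$ amounts to the substitution $(t,u)\mapsto(t+vu,\gamma u)$. If $H^0\mathcal J_C(\epsilon)=0$, then $H^0L=H^0L(\epsilon)=0$ by 1.1. So $H^0\mathcal O_Z=k$, and $Z$ determines $\mathcal E$. ∎

**Proposition 2.3.** *If $\mathcal E$ is attached to $C$, then $\mathcal E|_{W_\infty}\simeq\mathcal O(a)\oplus\mathcal O(b)$, and there is an isomorphism of graded $R$-modules*
$$\bigoplus_nH^2(U,\mathcal E(nh))\simeq M_C(a+b).$$

**Proof.** The restriction to $W_\infty$ has a section vanishing on $D$. It splits by 0.1 and Horrocks' criterion, and its Chern classes are $a+b$ and $ab$.

Twist (3) by $nh-W_\infty$, and note that $\Lambda(-W_\infty)=\omega_\pi((a+b)h)$. An invertible sheaf on $W$ or on $\Sigma$ of degree $-1$ on the fibres has no cohomology. So (3) and (2) give
$$H^2\mathcal E(nh-W_\infty)\simeq H^2\big(\pi^*\mathcal J_C(a+b+n)\otimes\omega_\pi\big)\simeq H^1\mathcal J_C(a+b+n).$$
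Since $\mathcal E|_{W_\infty}$ splits, all the maps
$$H^2\mathcal E(nh+jW_\infty)\to H^2\mathcal E(nh+(j+1)W_\infty)$$
are bijective. Their direct limit is $H^2(U,\mathcal E(nh))$. All these maps are $R$-linear. ∎

The next lemma is the local form of a theorem of Mohan Kumar, Peterson and Rao [KPR], and the argument is theirs.

**Lemma 2.4.** *Let $V$ be the punctured spectrum of a regular local $k$-algebra of dimension 5. A rank two bundle $E$ on $V$ with $H^2E=0$ is free.*

**Proof.** We have $H^i\mathcal O_V=0$ for $1\le i\le3$. In the same range, $H^iF$ has finite length and is Matlis dual to $H^{4-i}F^\vee$, for every bundle $F$. Also $E\simeq E^\vee$. So it suffices to prove that $P=H^1E$ vanishes.

Generators of $P$ define an extension $0\to E\to Q\to A_1\to0$, with $A_1$ free and $H^1Q=H^2Q=0$. Its dual is $0\to A_1^\vee\to G\to E\to0$, where $H^1G=P$ and $H^2G=H^3G=0$. Killing $H^1G$ in the same way gives $0\to G\to B\to A_2\to0$ with $A_2$ free. The bundle $B$ is free by Horrocks' criterion, and $P$ is the cokernel of $H^0B\to H^0A_2$.

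Consider the exact sequences
$$0\to\Lambda^2G\to\Lambda^2B\to B\otimes A_2\to S^2A_2\to0,$$
$$0\to S^2A_1^\vee\to A_1^\vee\otimes G\to\Lambda^2G\to\Lambda^2E\to0.$$
The first gives $H^2\Lambda^2G\simeq S^2P$. The second gives $H^2\Lambda^2G=0$, because $\Lambda^2E$ is trivial. Hence $P=0$ by Nakayama's lemma. ∎

**Corollary 2.5.** *Let $\epsilon=0$, and let $\mathcal E$ be attached to $C$. The restriction $\mathcal E_\tau$ to $\mathbf P\times\{\tau\}$ is $\mathcal O(a)\oplus\mathcal O(b)$ for all but finitely many $\tau\in\mathbf P^1$. It splits for every $\tau$ if and only if $C$ is ACM. In that case $a$ is a multiple of $b-a$, and in particular $a\ne b$.*

**Proof.** Since $H^1\mathcal End\,\mathcal E_\infty=0$, the splitting at $\infty$ extends over an open subset of $\mathbf P^1$. If all the $\mathcal E_\tau$ split, then $H^2(U,\mathcal E(nh))=0$ by base change, so $M_C=0$ by 2.3.

Conversely, suppose $M_C=0$ and fix $\tau\in\mathbf A^1$. Put
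$$A=\mathcal O_{\mathbf A^1,\tau},\qquad S=A\otimes_kR,\qquad G=\bigoplus_nH^0(\mathbf P_A,\mathcal E(n)).$$
Let $\mathfrak p=(x_0,\dots,x_3)S$, and let $\mathfrak n\supset\mathfrak p$ be the graded maximal ideal of $S$. The finite $S$-module $G$ is locally free outside $\{\mathfrak p,\mathfrak n\}$. It is also free at $\mathfrak p$, because the generic fibre splits.

As $\mathfrak p$ has height 4, removing it from $\operatorname{Spec}S\setminus\{\mathfrak n\}$ does not change $H^2\widetilde G$. This group is therefore $\bigoplus_nH^2(\mathbf P_A,\mathcal E(n))$, which is zero by 2.3. By 2.4, $G_{\mathfrak n}$ is free. So $G$ is graded free, and $\mathcal E_\tau$ splits.

Finally, suppose that all the $\mathcal E_\tau$ split. Pushing $\mathcal E(-bh)$ forward to $\mathbf P^1$ shows that $\mathcal E$ has a subbundle $\mathcal O(bh+i\xi)$ with quotient $\mathcal O(ah+j\xi)$. From $\det\mathcal E=\Lambda$ we get $i+j=-1$. From $c_2\mathcal E=2[\Sigma]=ab\,h^2$ we get $ai+bj=0$. Thus $a=j(b-a)$. ∎

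## 3. The curve attached to a bundle

The jumping locus of an arbitrary bundle on $W$ may be singular, or of the wrong dimension. We correct this by a modification along a thickening of $W_\infty$, which leaves the bundle unchanged on $U$.

We begin with a single fibre. Let $s=u/t$ be the coordinate at $\infty\in\mathbf P^1$. Let
$$F\simeq\mathcal O(m)\oplus\mathcal O(m'),\qquad m\ge m'\ge2,\qquad n=m+m'+1.$$
Fix a trivialization of $F$ near $\infty$, not necessarily compatible with this decomposition. Write $(v_1,v_2)$ for the components of a section $v$ in it, and trivialize $\mathcal O(1)$ near $\infty$ by $t$.

For $\zeta\in J=k[s]/(s^n)$, let $F^\zeta$ be the kernel of the map $F\to J$, $v\mapsto v_2-\zeta v_1$. Let
$$\rho_\zeta:H^0F\to J$$
be the induced map, from a space of dimension $n+1$ to one of dimension $n$. The bundle $F^\zeta$ has degree $-1$. It is $\mathcal O(i)\oplus\mathcal O(-1-i)$, where $i=h^1F^\zeta$ is the corank of $\rho_\zeta$.

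**Lemma 3.1.** *For $\zeta$ outside a subset of codimension at least 4 in $J$, the corank of $\rho_\zeta$ is at most 1. Moreover, when it equals 1, the derivative*
$$J\to\operatorname{Hom}(\ker\rho_\zeta,\operatorname{coker}\rho_\zeta)$$
*of $\rho$ at $\zeta$ is surjective.*

**Proof.** Let $d\in\{1,2\}$. The corank is at least $d$ exactly when $F^\zeta(-d)$ has a nonzero section $v$. Let $\nu$ be the order of $v$ at $\infty$ as a section of $F(-d)$, and put $w=v/u^\nu\in H^0F(-d-\nu)$. Then $\nu\le m-d$, and $w_2\equiv\zeta w_1$ modulo $s^{n-\nu}$. Hence $w_1(\infty)\ne0$ and
$$\zeta\equiv w_2/w_1\pmod{s^{n-\nu}}.$$

There are two cases.

(α) $d+\nu>m'$. Then $w$ lies in the summand $\mathcal O(m)$, so the series $w_2/w_1$ does not depend on $v$ or $\zeta$. Since $n-\nu\ge m'+2\ge4$, the point $\zeta$ lies in a fixed affine subspace of codimension 4.

(β) $d+\nu\le m'$. Then $h^0F(-d-\nu)=n+1-2d-2\nu$. The point $\zeta$ is determined by the line $kw$ and $\nu$ further coefficients. So it lies in a set of dimension at most $n-2d-\nu$.

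Discard the subspace of (α), and the sets of (β) for $d=2$. For the remaining $\zeta$, the corank is at most 1.

Suppose it is 1, and take $d=1$. We are in case (β), so $2\nu+3\le n$. The kernel of $\rho_\zeta$ has basis $tv,uv$, with first components $v_1,sv_1$.

To describe the cokernel, let $y\in H^0F$. Then $v\wedge y$ is a section of $\mathcal O(n-2)$, that is, a polynomial in $s$ of degree at most $n-2$. For a unit $\gamma$ which does not depend on $y$,
$$v\wedge y=\gamma(v_1y_2-v_2y_1)\equiv\gamma v_1\,\rho_\zeta(y)\pmod{s^n}.$$
So the cokernel of $\rho_\zeta$ is given by the nonzero linear form sending $r\in J$ to the coefficient of $s^{n-1}$ in $\gamma v_1r$.

Up to sign, the derivative therefore sends $\dot\zeta$ to the coefficients of $s^{n-1}$ and $s^{n-2}$ in $\gamma v_1^2\dot\zeta$. It is surjective, because $v_1^2$ has order $2\nu\le n-2$. ∎

**Proposition 3.2.** *Let $\mathcal F$ be a rank two bundle on $W$ which is isomorphic to $\mathcal O\oplus\mathcal O(\delta h)$ near $W_\infty$, with $\delta\ge0$. Then there is a bundle $\mathcal E$ on $W$, isomorphic over $U$ to a twist of $\mathcal F$, such that either*

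*i) $\mathcal E$ is an extension of two invertible sheaves, or*

*ii) $\mathcal E$ is attached to a curve of weight $\epsilon$. If $\epsilon=0$, the type of this curve satisfies $b-a=\delta$.*

**Proof.** *Step 1: the modification.* Twist $\mathcal F$ by a large multiple of $\xi$, so that on every fibre of $\pi$ both summands have degree at least 2. This does not change $\mathcal F$ near $W_\infty$. Let $n-1$ be the degree of $\mathcal F$ on the fibres, and put $T=\bigoplus_{0\le j<n}R_{\delta+j\epsilon}$.

An element of $T$ defines a section $z=\sum z_j(u/t)^j$ of $\mathcal O(\delta h)$ near $W_\infty$. Let $\mathcal F^z$ be the kernel of
$$\mathcal F\to\mathcal O_{nW_\infty}(\delta h),\qquad(v_1,v_2)\mapsto v_2-zv_1.$$
It equals $\mathcal F$ on $U$, and near $W_\infty$ it is isomorphic to $\mathcal O\oplus\mathcal O(\delta h-nW_\infty)$. So it is a bundle, with
$$\mathcal F^z|_{W_\infty}\simeq\mathcal O\oplus\mathcal O(\delta+n\epsilon).\tag{4}$$
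Taking direct images gives a morphism of bundles on $\mathbf P$, of ranks $n+1$ and $n$,
$$\rho_z:\pi_*\mathcal F\to\pi_*\mathcal O_{nW_\infty}(\delta h).$$
Its kernel is $\pi_*\mathcal F^z$ and its cokernel is $R^1\pi_*\mathcal F^z$. At a point $x\in\mathbf P$ it is the map $\rho_\zeta$ of 3.1, for $\zeta=z(x)$. The evaluation $T\to J$ at $x$ is linear and surjective.

*Step 2: smoothness.* Let $\mathcal C\subset\mathbf P\times T$ be the scheme defined by the maximal minors of $\rho$. Call a point of $\mathcal C$ bad if the corank there is at least 2, or if $\mathcal C$ is not smooth of codimension 2 there.

At a point of corank 1, the scheme $\mathcal C$ is defined by two equations. Their differentials along $T$ are the components of the derivative in 3.1. So the bad points have codimension at least 4 in each $\{x\}\times T$, and they do not dominate $T$.

By generic smoothness, for general $z$ the degeneracy scheme $C$ of $\rho_z$ is empty or a smooth curve, and the corank is 1 along $C$. Fix such a $z$.

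The sheaf $\ker\rho_z$ is reflexive of rank one, hence invertible. Let $\mathcal E$ be the twist of $\mathcal F^z$ by a multiple of $h$ for which $\pi_*\mathcal E=\mathcal O_{\mathbf P}$. Let $\sigma$ be the corresponding section and $Z$ its zero scheme.

Over a point outside $C$, the section $\sigma$ restricts to a nonzero section of $\mathcal O\oplus\mathcal O(-1)$, so it does not vanish. If $C$ is empty, we are in case i). Assume from now on that it is not, and put $\Sigma=\pi^{-1}C$.

*Step 3: the equations of $Z$.* Let $x\in C$ and $A=\mathcal O_{\mathbf P,x}$. On the fibre over $x$, the bundle $\mathcal E$ is $\mathcal O(1)\oplus\mathcal O(-2)$. There $\mathcal E(2\xi)$ has no $H^1$, so the inclusion of $\mathcal O(-2)$ extends to $\mathbf P^1_A$. We obtain an extension
$$0\to\mathcal O(-2\xi)\to\mathcal E\to\mathcal O(\xi)\to0$$
on $\mathbf P^1_A$, with Čech class
$$\eta=\frac p{t^2u}+\frac q{tu^2},\qquad p,q\in A.$$
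The connecting map $H^0\mathcal O(\xi)\to H^1\mathcal O(-2\xi)=A$ sends $t$ to $p$ and $u$ to $q$. Its cokernel is $(R^1\pi_*\mathcal E)_x\simeq\mathcal O_{C,x}$. Hence $(p,q)=\mathcal J_{C,x}$, and up to a unit $\sigma$ lifts $qt-pu$.

Now $(qt-pu)\eta=q^2/u^2-p^2/t^2$. So $Z$ is defined by $(qt-pu,\,p^2)$ where $t\ne0$, and by $(qt-pu,\,q^2)$ where $u\ne0$. In both charts,
$$\mathcal J_Z=(qt-pu)+\mathcal J_\Sigma^2.$$

Consequently $\mathcal M=\mathcal J_\Sigma/\mathcal J_Z$ is identified with $\mathcal O_\Sigma(\xi)$, locally over $C$, by $p\mapsto t$ and $q\mapsto u$. It follows that $\mathcal M=(\pi^*L)(\xi)$ for an invertible sheaf $L$ on $C$, and that the natural map
$$(\varphi,\psi):N^\vee\to\pi_*\mathcal M=L\oplus L(\epsilon)$$
is an isomorphism. The projection $\mathcal J_\Sigma\to\mathcal M$ is $t\varphi+u\psi$.

*Step 4: self-linkage.* By (4), $\mathcal E|_{W_\infty}\simeq\mathcal O(a)\oplus\mathcal O(b)$ with $b-a=\delta+n\epsilon$. So $D=Z\cap W_\infty$ is a complete intersection of type $(a,b)$.

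By Step 3, $\varphi$ identifies $\mathcal J_C/\mathcal J_D$ with $L$, whose annihilator is $\mathcal J_C$. Thus $D$ links $C$ to itself. Since $\ker\varphi\simeq L(\epsilon)$, the curve has weight $\epsilon$ by 1.1.

Finally, $\det\mathcal E$ has degree $-1$ on the fibres and degree $a+b$ on $W_\infty$, so it is $\Lambda$. The Koszul complex of $\sigma$ is then the sequence (3). ∎

## 4. Bundles on $\mathbf P^4$ and limits of complete intersections

Fix a point $o\in\mathbf P^4$, and regard $x_0,\dots,x_3$ as a basis of the linear forms vanishing at $o$.

**Theorem 4.1.** *1) Let $C$ be a curve of weight 1 and type $(a,b)$. The cone over $C$ with vertex $o$ carries a double structure which is the zero scheme of a section of a rank two bundle $E$ on $\mathbf P^4$, with*
$$c_1E=a+b-1,\qquad c_2E=ab,\qquad H^2_*E\simeq M_C(a+b)\ \text{ as $R$-modules}.$$
*The construction determines $E$ from $(C,D)$ up to a projective transformation. The bundle $E$ splits if and only if $C$ is ACM.*

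*2) Up to twist, every indecomposable rank two bundle on $\mathbf P^4$ is obtained in this way.*

**Proof.** 1) Let $\mathcal E$ be attached to $C$, and put $\mathcal E'=\mathcal O(-aW_\infty)\oplus\mathcal O(-bW_\infty)$. By 2.3, the two bundles are isomorphic on $W_\infty$. The isomorphism lifts successively to all infinitesimal neighbourhoods of $W_\infty$, since invertible sheaves on $\mathbf P$ have no $H^1$.

By the theorem on formal functions, the isomorphism on $W_\infty$ is the restriction of a morphism $\mathcal E'\to\mathcal E$ defined near $W_\infty$. That morphism is invertible near $W_\infty$. Thus $\mathcal E|_U$ is trivial on a punctured neighbourhood of $o$, and extends to a bundle $E$ on $\mathbf P^4$.

The section in (3) extends to $E$. Its zero scheme has pure codimension two, so it is the closure of $Z_\psi\cap U$, which has degree $2\deg C=ab$. On $U$ we have $\xi=h$, so $c_1E=a+b-1$.

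Since $o$ has codimension 4, we have $H^2E(n)=H^2(U,\mathcal E(nh))$, which is given by 2.3. The splitting criterion follows from 2.4, applied at the vertex of the affine cone over $\mathbf P^4$.

If $C$ is not plane, uniqueness follows from 2.2. If $C$ is plane, then $E$ splits and is determined by its Chern classes.

2) Apply 3.2, with $\delta=0$, to the pull-back of the given bundle to $W$. In case i) the bundle would split on $U$, because $H^1(U,\mathcal O(j))=0$ for all $j$. It would then split on $\mathbf P^4$. So we are in case ii). ∎

**Corollary 4.2.** *Let $M\ne0$ be a graded $R$-module of finite length. Up to shift, $M$ is the module $H^2_*E$ of a rank two bundle $E$ on $\mathbf P^4$ if and only if the biliaison class of $M$ contains a curve of weight 1.*

**Proof.** Combine 4.1 with Rao's theorem [R1], which says that the Rao module, taken up to shift, classifies biliaison classes. ∎

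**Example 4.3.** A curve of weight 1 and type $(4,4)$ is a contact curve of two quartics, of degree 8 and genus 5, on which the cube of $\omega_C(-1)$ is trivial. It is not ACM, since $h^0\mathcal O_C(2)=12>10$. The bundle $E(-4)$ has $c_1=-1$ and $c_2=4$, the Chern classes of the Horrocks–Mumford bundle.

We now return to Question II. A *specialization* means the special fibre of a flat family over $A=k[[t]]$. A family over a smooth curve gives one by completion.

**Theorem 4.4.** *Let $\delta\ge0$. The following conditions are equivalent:*

*i) for some $p$, there is a smooth curve in $\mathbf P$ which is a specialization of complete intersections of type $(p,p+\delta)$ and is not a complete intersection;*

*ii) there is an indecomposable bundle on $\mathbf P$ which is a specialization of $\mathcal O\oplus\mathcal O(\delta)$;*

*iii) there is a curve of weight 0 and type $(a,a+\delta)$, for some $a$, which is not ACM.*

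*In particular, Questions II and III are equivalent.*

**Proof.** The equivalence of i) and ii) is known (cf. [K1], [EH]), but we give the whole cycle of implications.

*i) ⇒ ii).* The family $\mathcal C\subset\mathbf P_A$ is smooth over $A$, with connected fibres. The sheaf $\omega_{\mathcal C/A}(4-2p-\delta)$ is trivial on the generic fibre. It is therefore trivial, because the special fibre is an integral principal divisor.

Serre's construction gives a rank two bundle on $\mathbf P_A$. Its generic fibre is $\mathcal O(p)\oplus\mathcal O(p+\delta)$. Its special fibre does not split, since the special curve is not a complete intersection.

*ii) ⇒ iii).* Let $\mathcal G$ be the family, and put $\mathcal V=\mathcal O\oplus\mathcal O(\delta)$. Multiplying a generic isomorphism by a power of $t$, we may assume $t^N\mathcal V\subset\mathcal G\subset\mathcal V$ on $\mathbf P_A$.

The quotient $\mathcal V/\mathcal G$ is killed by $t^N$, so it is a sheaf on $W=\mathbf P\times\mathbf P^1$. Let $\mathcal F$ be the kernel of $\mathcal V_W\to\mathcal V/\mathcal G$. It equals $\mathcal V_W$ away from $t=0$, and it pulls back to $\mathcal G$ on $\mathbf P_A$. Hence it is locally free.

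Apply 3.2 with $\epsilon=0$. Case i) is impossible, since the restriction to $t=0$ is indecomposable. We obtain a curve of weight 0 with $b-a=\delta$, and it is not ACM by 2.5.

*iii) ⇒ i).* Let $\mathcal E$ be attached to the curve. By 2.5, some $\mathcal E_\tau$ does not split. For $n\gg0$, a general section of $\mathcal E_\tau(n)$ vanishes on a smooth curve $\Gamma$. This section extends over a neighbourhood of $\tau$, because $H^1\mathcal E_\tau(n)=0$.

Near $\tau$, its zero scheme is a smooth family of curves. The general member is a complete intersection of type $(a+n,a+\delta+n)$. The Rao module of $\Gamma$ is a shift of $H^1_*\mathcal E_\tau$, which is nonzero. So $\Gamma$ is not a complete intersection. ∎

By 2.5, a curve of weight 0 for which $a$ is not a multiple of $b-a$ is never ACM. Any such curve would therefore answer Question II negatively. For $\delta=0$, this removes the cohomological condition from iii).

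**Corollary 4.5.** *Question II has a positive answer for all types $(p,p)$ if and only if there is no smooth curve $C\subset\mathbf P^3$, self-linked by two surfaces of the same degree $a$, such that $\omega_C^{\otimes3}\simeq\mathcal O_C(4a-12)$.* ∎
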